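\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathcal{R}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lp}[1]{\left\|#1\right\|}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The optimal small-overlap conditions for automaticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weiss proved that a $C(3)$ presentation without repeated defining words gives an automatic semigroup if the two sides of each relation differ in their first letters, differ in their last letters, and have at least seven pieces together. We show that the second hypothesis alone implies automaticity, and that the third alone implies bi-automaticity. In particular, every right cancellative $C(3)$ semigroup is automatic; a left cancellative one need not be. More generally, we determine exactly which hypotheses on the piece-lengths and the end letters of the relations force automaticity, and which force bi-automaticity. Finally, we show that automaticity is undecidable for general $C(3)$ presentations.
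\end{abstract}

\section{Introduction}

Small-overlap conditions were introduced by Remmers \cite{Rem71} as a counterpart, for semigroups, of the small-cancellation conditions of group theory. He solved the word problem under the condition $C(3)$; see also \cite{Hig92}. Small-cancellation groups are automatic \cite{GS90}, and automaticity makes sense for semigroups \cite{CRRT01}, so one would like to know which small-overlap conditions imply it.

We first fix some terminology. Let $\P=\langle X\mid L_1=R_1,\ldots,L_r=R_r\rangle$ be a finite presentation, and let $\R$ be the set of its \emph{defining words} $L_i,R_i$. A \emph{piece} is a word that occurs in two different members of $\R$, or at two different places in one member. The empty word also counts as a piece. The \emph{piece-length} $\lp{W}$ is the least number of pieces with product $W$, or $\infty$ if $W$ is not a product of pieces. The presentation is $C(k)$ if $\lp{R}\ge k$ for all $R\in\R$. It has \emph{no repetitions} if the $2r$ words $L_i,R_i$ are distinct.

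Weiss \cite{Wei09} proved automaticity for $C(3)$ presentations with no repetitions in which every relation $L=R$ has all of the following properties: the first letters of $L$ and $R$ differ, their last letters differ, and $\lp{L}+\lp{R}\ge7$. He notes that his argument also gives bi-automaticity. Without the inequality, these hypotheses form the condition $K_3^2$, which implies embeddability in a group \cite{Gub94}, and his proof uses the embedding. Kambites \cite{Kam09,Kam11} showed that equality of words in a $C(4)$ semigroup is a rational relation, and deduced that these semigroups are asynchronously automatic.

We allow repetitions. Write $L\sim R$ if the defining words $L$ and $R$ are identical or are joined by a chain of defining relations. If they are also distinct, call them \emph{partners}. When there are no repetitions, partners are just the two sides of a relation. Consider the following conditions.
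\begin{enumerate}
\item[$(\dag)$] Any partners $L,R$ satisfy $\lp{L}+\lp{R}\ge7$.
\item[$(\rho)$] Any partners $L,R$ with the same last letter satisfy $\lp{L},\lp{R}\ge4$.
\item[$(\lambda)$] Any partners $L,R$ with the same first letter satisfy $\lp{L},\lp{R}\ge4$.
\end{enumerate}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $S$ be given by a finite $C(3)$ presentation.
\begin{enumerate}
\item If $(\rho)$ holds, then $S$ is automatic.
\item If $(\rho)$ and $(\lambda)$ hold, then $S$ is bi-automatic.
\item If $(\dag)$ holds, then $S$ is bi-automatic.
\end{enumerate}
\end{theorem}

Each of the three parts contains the theorem of Weiss. Each also covers the $C(4)$ semigroups, whose automaticity was asked about in \cite{Wei09}. In a right cancellative $C(3)$ semigroup partners never share their last letter, because a proper prefix of a defining word cannot be rewritten. Since automatic semigroups have word problem solvable in quadratic time \cite{CRRT01}, we obtain the following.

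\begin{corollary}
A right cancellative semigroup with a finite $C(3)$ presentation is automatic, and its word problem is solvable in quadratic time.
\end{corollary}

The side matters: we give a left cancellative $C(3)$ semigroup with three relations which is not even asynchronously automatic. Its mirror image is therefore automatic and not bi-automatic.

In fact, no theorem of the same form goes further than Theorem~\ref{thm:main}. Let $1\le p\le q$ be integers. A \emph{requirement of type $(p,q)$} asks that one side of a relation have piece-length at least $p$ and the other at least $q$. It may also ask that the two sides have different first letters, or different last letters, or both. A presentation \emph{obeys} a set $H$ of requirements if it has no repetitions and each of its relations meets at least one member of $H$. Weiss's theorem concerns the single requirement of type $(3,4)$ with both extra clauses.

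\begin{theorem}\label{thm:class}
All finite presentations obeying $H$ give automatic semigroups if and only if every member of $H$ has $p\ge3$ and one of the following holds:
\begin{enumerate}
\item[(i)] every member has $q\ge4$;
\item[(ii)] every member with $p=3$ asks for different last letters.
\end{enumerate}
The same is true for bi-automaticity, with ``different first letters and different last letters'' in {\rm(ii)}.
\end{theorem}

One might still hope for an effective criterion that looks at the presentation as a whole. There is none.

\begin{theorem}\label{thm:undec}
No algorithm decides whether a finite $C(3)$ presentation gives an automatic semigroup. The same holds for bi-automaticity.
\end{theorem}

The presentations in our proof have repetitions, so the following is not settled here.

\begin{question}
Is automaticity decidable for $C(3)$ presentations with no repetitions?
\end{question}

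Our semigroups need not be cancellative, so we do not use fellow-travelling in a group. Instead we arrange the regions of a diagram in columns and bound the size of each column. The diagrams are a combinatorial form of those of Remmers. The generating set formed by the subwords of the defining words, and the left-greedy words over it, are taken from \cite{Wei09}.

Section~\ref{sec:prelim} collects definitions. In Section~\ref{sec:auto} we show that, under $C(3)$, an asynchronous structure can always be synchronized. Section~\ref{sec:examples} contains the non-automatic examples and derives Theorem~\ref{thm:class} from the main theorem. Diagrams are developed in Section~\ref{sec:diagrams}. The main theorem is proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:undec} in Section~\ref{sec:undec}.

\section{Preliminaries}\label{sec:prelim}

As in \cite{Wei09}, we adjoin an identity to $S$, represented by the empty word $\eps$. This does not affect automaticity \cite{CRRT01}. We write $U\equiv V$ when the words $U$ and $V$ represent the same element of $S$.

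A relation on words is \emph{rational} if it is accepted by a finite two-tape automaton, each transition of which reads one letter from one tape. We use the standard closure properties: rational relations are preserved by composition, by inversion, by restriction to a product of regular languages, and by images and preimages under homomorphisms. The domain of a rational relation is regular.

A relation is \emph{synchronous} if it becomes a regular language of pairs of letters when, in each pair of words, the shorter one is padded on the right with a new symbol. It is \emph{left synchronous} if this holds with padding on the left.

\begin{theorem}[Frougny and Sakarovitch \cite{FS93}]\label{thm:FS}
A rational relation in which the lengths of related words differ by a bounded amount is synchronous.
\end{theorem}

Reversing all words shows that such a relation is also left synchronous.

\begin{definition}
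Let $Y$ be a finite generating set of $S$, and let $L\subseteq Y^*$ be a regular language that maps onto $S$. For a word $W$ put
\[
L_W=\{(U,V)\in L\times L\mid UW\equiv V\},\qquad
{}_WL=\{(U,V)\in L\times L\mid WU\equiv V\}.
\]
The semigroup $S$ is \emph{automatic} if $Y$ and $L$ can be chosen so that $L_y$ is synchronous for all $y\in Y\cup\{\eps\}$. It is \emph{asynchronously automatic} if these relations can be made rational. It is \emph{bi-automatic} if, for one choice of $Y$ and $L$, all the $L_y$ and ${}_yL$ are both synchronous and left synchronous.
\end{definition}

This is the strongest of the notions of bi-automaticity in \cite{HT05}.

Suppose now that $\P$ is $C(3)$. A \emph{triple} is a sequence of words $(s,m,t)$ such that $smt\in\R$ and $s,t$ are pieces. We call $s$ and $t$ its left and right \emph{labels}, $m$ its \emph{middle}, and $smt$ its \emph{word}. By $C(3)$, neither $sm$ nor $mt$ is a piece.

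\begin{observation}\label{obs:triples}
Let $(s,m,t)$ and $(s',m,t')$ be distinct triples with the same middle. Then neither of $t,t'$ is a prefix of the other, and neither of $s,s'$ is a suffix of the other. In particular, the four labels are non-empty. Moreover, $m$ is a piece and both words have piece-length three.
\end{observation}
\begin{proof}
The triples give two different occurrences of $m$, so $m$ is a piece. If $t$ were a prefix of $t'$, they would also give two different occurrences of $mt$. The other cases are symmetric.
\end{proof}

\section{Automaticity in $C(3)$ semigroups}\label{sec:auto}

In this section $\P$ is $C(3)$. A \emph{block} is a letter or a non-empty subword of a defining word. Let $\ell(W)$ be the least number of blocks with product $W$. Passing to a subword does not increase $\ell$.

\begin{lemma}\label{lem:length}
If $R\in\R$, then $\ell(URV)=\ell(U)+1+\ell(V)$. Consequently, $W\equiv W'$ implies $\ell(W)=\ell(W')$.
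\end{lemma}
\begin{proof}
Suppose that a block inside $URV$ meets both $U$ and $R$. Its part in $R$ is a prefix of $R$ which also occurs in a defining word with a letter before it. So this part is a piece. The same holds for a block that meets $R$ and $V$. By $C(3)$, in any factorization of $URV$ into blocks, no block meets both $U$ and $V$, and some block meets neither. This gives one inequality, and the other is clear.
\end{proof}

In particular, each element has only finitely many representatives, as Remmers showed. Let $\mu(W)$ be the greatest length of a word equal to $W$ in $S$. If $U$ is a proper subword of $W$, then $\mu(U)<\mu(W)$.

Let $\ell(W)=n$, and write $W[p,q]$ for the subword between the positions $0\le p\le q\le|W|$. For $0\le i\le n$ put
\[
e_i=\max\{p\mid \ell(W[0,p])\le i\},\qquad
b_i=\min\{p\mid \ell(W[p,|W|])\le n-i\}.
\]
The $i$-th cut in a factorization into $n$ blocks shows that $b_i\le e_i$. Also $e_{i-1}<b_i$, since otherwise $\ell(W)\le n-1$. With $s_i=W[b_i,e_i]$ and $m_i=W[e_{i-1},b_i]$ we obtain the \emph{standard decomposition}
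\[
W=s_0m_1s_1\cdots m_ns_n,\qquad s_0=s_n=\eps,\quad m_i\ne\eps .
\]
Its definition is left-right symmetric.

\begin{lemma}\label{lem:standard}
The standard decomposition has the following properties.
\begin{enumerate}
\item The word $m_is_i$ is a block. If $i<n$ and $y$ is the first letter of $m_{i+1}$, then $m_is_iy$ is not a block.
\item Let $W=URV$ with $R\in\R$, and let $i=\ell(U)+1$. Then this occurrence of $R$ is $s_{i-1}m_is_i$, and $(s_{i-1},m_i,s_i)$ is a triple.
\item If moreover $R'\in\R$, then the standard decompositions of $URV$ and $UR'V$ agree outside $s_{i-1},m_i,s_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In a factorization of $W[0,e_i]$ into at most $i$ blocks, the last block starts no later than $e_{i-1}$, so it contains $m_is_i$. If $m_is_iy$ were a block, $e_i$ would not be maximal.

(2) By Lemma~\ref{lem:length}, $\ell(UR)=i$ and $\ell(URy)=i+1$ for every letter $y$. Hence $e_i=|UR|$, and by symmetry $b_{i-1}=|U|$. If $s_{i-1}\neq\eps$, factorize $Us_{i-1}$ into at most $i-1=\ell(U)$ blocks. All of them meet $U$, so the last one contains $s_{i-1}$ and the letter before it. Thus the prefix $s_{i-1}$ of $R$ is a piece. By symmetry, so is $s_i$.

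(3) The numbers $e_j$ with $j\le i-2$ are less than $|U|$ and depend only on $U$. The numbers $b_j$ with $j\le i-1$ are at most $|U|$, and by Lemma~\ref{lem:length} they do not change when $R$ is replaced by $R'$. So the factors of $U$ are unchanged, and by symmetry so are those of $V$.
\end{proof}

\begin{proposition}\label{prop:sync}
Let $N\subseteq X^*$ be a regular language that maps onto $S$. If $N_x$ is rational for all $x\in X\cup\{\eps\}$, then $S$ is automatic. If the relations ${}_xN$ are rational too, then $S$ is bi-automatic.
\end{proposition}
\begin{proof}
By composition, the hypotheses hold with any word in place of $x$. Take an alphabet $\Phi$ with a letter $\varphi_B$ for each block $B$, and let $\eta:\Phi^*\to X^*$ send $\varphi_B$ to $B$. Call $\varphi_{B_1}\cdots\varphi_{B_n}$ \emph{left-greedy} if no $B_i$ forms a block together with the first letter of $B_{i+1}$. The left-greedy words form a regular language $G$. Every word has exactly one left-greedy factorization, and by Lemma~\ref{lem:standard}(1) its factors are the words $m_is_i$. Therefore $|A|=\ell(\eta(A))$ for all $A\in G$.

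The language $L=G\cap\eta^{-1}(N)$ is regular and maps onto $S$. For $y\in\Phi\cup\{\eps\}$, the relation $L_y$ is the preimage of $N_{\eta(y)}$ restricted to $G\times G$, so it is rational. By Lemma~\ref{lem:length}, the lengths of related words differ by at most one. Now apply Theorem~\ref{thm:FS}. The relations ${}_yL$ are treated in the same way.
\end{proof}

\section{Examples of non-automatic semigroups}\label{sec:examples}

Call a word \emph{rigid} if it contains no defining word. A rigid word is the only representative of its element. Pumping such words is a familiar way of refuting automaticity; see for example \cite{Cai13}. We use it in the following form.

\begin{observation}\label{obs:rigid}
If $S$ is asynchronously automatic, then there is a regular language $N\subseteq X^*$ that maps onto $S$, contains every rigid word, and has $N_W$ rational for every word $W$.
\end{observation}
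\begin{proof}
In an asynchronous structure, substitute for each generator a word over $X$ that represents it. The relations $N_W$ are images of compositions of the relations $L_y$. Rigid words lie in $N$ because $N$ maps onto $S$.
\end{proof}

\begin{observation}\label{obs:swap}
The relation $\Omega=\{(0^p1^q,1^q0^p)\mid p,q\ge1\}$ is not rational.
\end{observation}
\begin{proof}
Take $p=q$ larger than the number of states of an automaton for $\Omega$. The first $p$ transitions of an accepting path contain a cycle. Repeating it, we see that some $(0^{p+i}1^p,1^{p+j}0^p)$ with $(i,j)\ne(0,0)$ is accepted.
\end{proof}

Our main example is
\[
\P_1=\langle\, a,b,c,d,m,h,x,y\mid acmbd=bdmac,\ \ cmah=hxh,\ \ dmbh=hyh\,\rangle .
\]
Its non-empty pieces are the letters other than $x,y$ and the words $ac$, $bd$, $cm$, $dm$, $ma$, $mb$. So $hxh$ and $hyh$ have infinite piece-length, and the other four defining words have piece-length three. There are no repetitions, and the two sides of each relation have different first letters. In the first relation the last letters differ too, while the other two relations satisfy the inequality in $(\dag)$. The semigroup is left cancellative, by Lemma~\ref{lem:cancel} below.

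\begin{proposition}\label{prop:ex1}
The semigroup presented by $\P_1$ is not asynchronously automatic.
\end{proposition}
\begin{proof}
Put $A=acm$ and $B=bdm$, so that $AB\equiv BA$. For $p,q\ge1$ the words
\[
U_{p,q}=A^p\,b\,hy\,(dmb)^{q-1},\qquad V_{p,q}=B^q\,a\,hx\,(cma)^{p-1}
\]
are rigid. The third relation gives $(dmb)^kh\equiv(hy)^kh$ for all $k$, and hence $hy(dmb)^{q-1}h\equiv(dmb)^qh$. The second relation acts in the same way. Therefore
\[
U_{p,q}h\equiv A^pB^q\,bh,\qquad V_{p,q}h\equiv B^qA^p\,ah\equiv A^pB^q\,ah .
\]
Let $\Theta$ be the set of pairs $(U_{p,q},V_{p',q'})$ for which some word $P$ satisfies $U_{p,q}h\equiv Pbh$ and $V_{p',q'}h\equiv Pah$. It contains all pairs with $(p,q)=(p',q')$. It contains no others, because the relations preserve the number of letters from $\{c,x\}$ and the number of letters from $\{d,y\}$.

Suppose that $N$ is as in Observation~\ref{obs:rigid}. Then $\Theta$ is obtained by composing $N_h$, $N_{bh}^{-1}$, $N_{ah}$, $N_h^{-1}$ and restricting to a product of regular languages, so it is rational. Sending $c,x$ to $0$ and $d,y$ to $1$, and erasing all other letters, maps $\Theta$ onto $\Omega$. This contradicts Observation~\ref{obs:swap}.
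\end{proof}

The second example is a small-overlap version of a Baumslag--Solitar semigroup (see \cite{Cai13}), and it fails to be automatic because of exponential distortion. For $q\ge2$ let
\[
\P_2(q)=\langle\, a,b,t\mid ta=At,\ tb=Bt\,\rangle,
\]
where now $A=ab\,ab^2\cdots ab^q$ and $B=ab^{q+1}\cdots ab^{2q}$. The words $ta$ and $tb$ are not pieces. No piece contains two letters $a$, so $\lp{At},\lp{Bt}\ge q$. In both relations the first letters differ and the last letters differ.

\begin{proposition}\label{prop:ex2}
The semigroup presented by $\P_2(q)$ is not automatic.
\end{proposition}
\begin{proof}
Let $\psi$ be the endomorphism $a\mapsto A$, $b\mapsto B$ of $\{a,b\}^*$. The semigroup is the semidirect product with multiplication $Wt^k\cdot W't^l=W\psi^k(W')t^{k+l}$, so it is right cancellative.

Suppose that $L\subseteq Y^*$ is an automatic structure, and let $\nu(g)$ be the least length of a word of $L$ representing $g$. For $y\in Y$, the number $|\nu(gy)-\nu(g)|$ is at most the number of states of an automaton for $L_y$. Otherwise we could cut a cycle out of the padded part of a pair of shortest representatives. This would give a shorter representative of $gy$ or, by right cancellation, of $g$.

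Since $t^ka\equiv\psi^k(a)t^k$, it follows that $\nu(\psi^k(a))$ grows at most linearly in $k$. But $\psi^k(a)$ is rigid and has length at least $2^k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}, assuming Theorem~\ref{thm:main}]
The stated conditions are sufficient by Theorem~\ref{thm:main}. If a member of $H$ has $p\le2$, then $\P_2(q)$ obeys $H$ for large $q$, and Proposition~\ref{prop:ex2} applies.

Suppose that all members have $p\ge3$ and that (i) fails. Then some member has type $(3,3)$, and the first relation of $\P_1$ meets it. If some member with $p=3$ does not ask for different last letters, the other two relations meet that member. So $\P_1$ obeys $H$, and Proposition~\ref{prop:ex1} applies. If some member with $p=3$ does not ask for different first letters, the mirror image of $\P_1$ obeys $H$. It is not bi-automatic, since reversing a bi-automatic structure would give an automatic structure for $\P_1$.
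\end{proof}

\section{Column Diagrams}\label{sec:diagrams}

From now on $\P$ is $C(3)$. A \emph{cell} is an ordered pair of triples
\[
(s,m,t)\to(s',m',t')\qquad\text{with }smt\sim s'm't',
\]
called its \emph{top} and its \emph{bottom}. Its left, middle and right pairs are $(s,s')$, $(m,m')$ and $(t,t')$. One may picture a hexagonal region of a van Kampen diagram. We say that a sequence of pairs $(w_0,w_1),(w_1,w_2),\ldots,(w_{r-1},w_r)$ \emph{leads} from $w_0$ to $w_r$. The empty sequence leads from any word to itself.

\begin{definition}
Let $W=s_0m_1s_1\cdots m_ns_n$ and $W'=s_0'm_1's_1'\cdots m_n's_n'$, where all factors are blocks or empty, and $s_0,s_n,s_0',s_n'$ are empty. A \emph{diagram} from $W$ to $W'$ consists of the following.
\begin{enumerate}
\item Finite sequences of cells $h_1,\ldots,h_n$, called \emph{columns}, such that the middle pairs of $h_i$ lead from $m_i$ to $m_i'$. We let $h_0$ and $h_{n+1}$ be empty.
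\item For $0\le i\le n$, a shuffle $z_i$ of $h_i$ and $h_{i+1}$, called a \emph{seam}. Taken in the order of $z_i$, the right pairs of $h_i$ and the left pairs of $h_{i+1}$ must lead from $s_i$ to $s_i'$.
\end{enumerate}
Let $E_k$ be the set of pairs $(W,W')$ which have a diagram with at most $k$ cells in each column.
\end{definition}

\begin{lemma}\label{lem:vk}
If there is a diagram from $W$ to $W'$, then $W\equiv W'$. If $W\equiv W'$, then there is a diagram between the standard decompositions. Each relation $E_k$ is rational.
\end{lemma}
\begin{proof}
The cells of a diagram have a linear order which induces every seam: having ordered the cells of $h_1,\ldots,h_i$, insert those of $h_{i+1}$ as $z_i$ prescribes. Apply the cells in this order, letting a cell of $h_i$ replace the current factors $s_{i-1},m_i,s_i$. These factors form its top, by the definition of a diagram. So each step preserves the element of $S$, and the final word is $W'$.

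Conversely, by Lemma~\ref{lem:standard}, each step of a derivation applies a cell to the standard decomposition. Recording these cells in their order gives a diagram.

An automaton for $E_k$ guesses the two decompositions and the columns from left to right. To check a seam it needs to remember only the preceding column, for which there are finitely many possibilities.
\end{proof}

We call a linear order as in this proof a \emph{time order}. A diagram can be turned upside down, which exchanges $W$ and $W'$. All the definitions are also left-right symmetric.

Two consecutive cells of a column form a \emph{break} if the bottom of the first differs from the top of the second. These two triples have the same middle, so Observation~\ref{obs:triples} applies to them. Let $k_i$ be the number of breaks in $h_i$. The breaks cut a non-empty column into \emph{stages}. A stage is \emph{inner} if it is neither first nor last in its column. The \emph{entry} of a stage is the top of its first cell, and its \emph{exit} is the bottom of its last cell. All the words in one stage are related by $\sim$.

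A \emph{run} is a maximal segment of a seam whose cells belong to one column. It is \emph{passive} if its pairs in this seam lead from a label to the same label, and \emph{active} otherwise.

\begin{observation}\label{obs:face}
In each of the two seams of a column, the cells of a break are separated by exactly one run, and this run is active. Conversely, an active run which is neither first nor last in its seam separates the cells of a break.
\end{observation}
\begin{proof}
By Observation~\ref{obs:triples}, two triples with the same middle differ if and only if their left labels differ, and if and only if their right labels differ.
\end{proof}

We say that the break \emph{faces} this run. It follows that each run lies within one stage, and that $k_1=k_n=0$. As a first application we justify a claim made in Section~\ref{sec:examples}.

\begin{lemma}\label{lem:cancel}
If partners always have different first letters, then $S$ is left cancellative.
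\end{lemma}
\begin{proof}
We show by induction on $\mu(xU)$ that $xU\equiv xV$ implies $U\equiv V$ for $x\in X$. Take a derivation. We may assume that some step rewrites a prefix. These steps form the first column, which has no breaks, so they have the form $Q_jW_j\to Q_{j+1}W_j$ for $1\le j\le r$, with $Q_1\sim\cdots\sim Q_{r+1}$. The other steps do not touch the first letter. Hence $Q_1$ and $Q_{r+1}$ both begin with $x$, and so they are the same word $xQ$. Also, $Q_{j+1}W_j\equiv Q_{j+1}W_{j+1}$ remains true when the first letter is deleted, and induction gives $W_j\equiv W_{j+1}$. Thus $U\equiv QW_1\equiv QW_r\equiv V$.
\end{proof}

The next lemma reduces bounding cells to bounding breaks.

\begin{lemma}\label{lem:cells}
If there is a diagram from $W$ to $W'$ with at most $k$ breaks in each column, then $(W,W')\in E_{6k+8}$.
\end{lemma}
\begin{proof}
Among such diagrams choose one that minimizes the number of cells plus the number of runs. No seam has three consecutive passive runs, since exchanging the last two would give a valid seam with fewer runs. By Observation~\ref{obs:face}, a seam has at most $2k+2$ active runs. So it has at most $(2k+2)+2(2k+3)=6k+8$ runs, of which at most $3k+4$ come from either column.

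Suppose that two consecutive cells of a column lie in a common run in both seams. They do not form a break, so they are $\tau\to\tau'$ and $\tau'\to\tau''$. Replacing them by $\tau\to\tau''$ would give a smaller diagram with the same number of breaks in each column. Hence every cell begins a run in one of its two seams, and a column has at most $2(3k+4)$ cells.
\end{proof}

\begin{corollary}\label{cor:bounded}
Suppose that, for some $k$, every equality $W\equiv W'$ has a diagram with at most $k$ breaks in each column. Then $\equiv$ is a rational relation and $S$ is bi-automatic.
\end{corollary}
\begin{proof}
The relation $\equiv$ is $E_{6k+8}$. Apply Proposition~\ref{prop:sync} with $N=X^*$.
\end{proof}

A diagram between the standard decompositions of $W$ and $W'$ is \emph{minimal} if it has the least total number of breaks among such diagrams. The following is the main result of this section.

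\begin{proposition}\label{prop:key}
Let $\Sigma$ be a stage of a minimal diagram which is not last in its column, and whose entry and exit have the same word.
\begin{enumerate}
\item $\Sigma$ has an active run in at least one of its two seams.
\item If $z$ is such a seam, then the other column of $z$ has a stage $\Sigma'$ which is not last, lies strictly between the first and last cells of $\Sigma$, and has only passive runs in $z$. If $\Sigma$ is inner, so is $\Sigma'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Sigma$ lie in $h_i$, and let $R$ be the common word. In either seam, the runs of the other column that lie between cells of $\Sigma$ are passive, because $\Sigma$ contains no break.

(1) Suppose that all runs of $\Sigma$ are passive too. Then its entry and exit have the same labels and the same word, so they coincide. Deleting the cells of $\Sigma$ therefore leaves a diagram. This removes one break if $\Sigma$ is first, and otherwise replaces two breaks by at most one. That contradicts minimality.

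(2) By symmetry we may take $z=z_{i-1}$. Call a run of $\Sigma$ in $z$ \emph{separating} if it is faced by a break or is the first run of $z$. No run of $\Sigma$ is last in $z$, so all its other runs are passive. If there are at least two separating runs, take two successive ones. The cells of $h_{i-1}$ between them form a stage $\Sigma'$, which ends at a break. If $\Sigma$ is inner, none of its runs is first in $z$, so $\Sigma'$ also begins at a break. Thus $\Sigma'$ is as required.

It remains to exclude the case of exactly one separating run. This run is active, and it leads from the left label $\sigma$ of the entry to the left label $\sigma'\ne\sigma$ of the exit. Both labels are prefixes of $R$. By Observation~\ref{obs:triples} they cannot be the right labels of the two triples of a break. So the run is the first run of $z$. Hence $\sigma=s_{i-1}$, the word $R$ begins with $s_{i-1}m_i$, and the first cell of $h_{i-1}$ has a top of the form $(u,m_{i-1},\sigma')$.

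Now $m_{i-1}\sigma'$ is a block, so by Lemma~\ref{lem:standard}(1) the label $\sigma'$ is not longer than $s_{i-1}$. Therefore $m_{i-1}\sigma'$ is a proper prefix of the block $m_{i-1}s_{i-1}$. It is also a suffix of a defining word, so it is a piece. This is impossible in a triple.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

The third part follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
By Observation~\ref{obs:triples}, the entry and exit words of an inner stage have piece-length three. By $(\dag)$ they are not partners, so they are the same word. In a minimal diagram, Proposition~\ref{prop:key} then gives another inner stage which spans a strictly shorter interval of a fixed time order. This cannot continue indefinitely, so there are no inner stages. Thus $k_i\le1$ for all $i$, and Corollary~\ref{cor:bounded} applies.
\end{proof}

Under $(\rho)$ the number of breaks need not be bounded, but we can control how it changes from one column to the next. Put $\alpha_i=1$ if $z_i$ begins with an active run of $h_i$, and $\alpha_i=0$ otherwise. Define $\alpha_i'$ in the same way, using the end of $z_i$.

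\begin{lemma}\label{lem:slope}
Assume $(\rho)$. In a minimal diagram, if $k_i\ge1$, then
\[
k_i-k_{i+1}\le\alpha_i+\alpha_i'-1 .
\]
\end{lemma}
\begin{proof}
Call a stage \emph{idle} if it is not last and all its runs in the right seam are passive. Suppose that there is an idle stage, and take one, $\Sigma$, in the leftmost possible column. Its entry and exit have the same right label. Since $\Sigma$ ends at a break, this label is non-empty and the exit word has piece-length three. By $(\rho)$, the entry and exit have the same word. By Proposition~\ref{prop:key}(1), $\Sigma$ has an active run, which must be in the left seam. Part (2) then gives an idle stage further to the left, a contradiction.

So every stage that is not last has an active run in its right seam. Turning the diagram upside down gives the same for every stage that is not first. If $k_i\ge1$, this covers all $k_i+1$ stages of $h_i$. On the other hand, by Observation~\ref{obs:face}, $h_i$ has at most $k_{i+1}+\alpha_i+\alpha_i'$ active runs in $z_i$.
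\end{proof}

We shall choose representatives for which at most about half of the $\alpha_i$ equal one.

\begin{definition}[Normal words]
A word is \emph{capped} if it is equal in $S$ to a word that ends with a defining word. A word is \emph{normal} if one can mark pairwise disjoint occurrences of defining words in it so that the last letter of every capped prefix lies in a marked occurrence.
\end{definition}

\begin{lemma}\label{lem:sweep}
In a diagram starting from $s_0m_1\cdots m_ns_n$, suppose that $h_i$ is non-empty and that the top of its first cell has right label $s_i$. Let $j<i$ be the largest index with $\alpha_j=0$. Then $s_jm_{j+1}\cdots m_is_i$ can be turned into a word ending with a defining word by applying one cell at each of the places $j+1,\ldots,i-1$.
\end{lemma}
\begin{proof}
The index $j$ exists because $\alpha_0=0$. For $j<r<i$ the seam $z_r$ begins with a run of $h_r$. So for $j<r\le i$ the first cell of $h_r$ has a top of the form $\tau_r=(u_r,m_r,s_r)$. For $j<r<i$ let $\tau_r'$ be the bottom of the last cell in the first run of $z_r$. Its right label is $u_{r+1}$, and $\tau_r\to\tau_r'$ is a cell because a run lies within a stage. Since $\alpha_j=0$, we have $u_{j+1}=s_j$. We can therefore apply the cells $\tau_r\to\tau_r'$ from left to right. The result ends with the word of $\tau_i$.
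\end{proof}

\begin{lemma}\label{lem:normal}
The set $N$ of normal words is regular and maps onto $S$.
\end{lemma}
\begin{proof}
Let $W$ be capped, say $W\equiv UR$ with $R\in\R$, and take a diagram between the standard decompositions. By Lemma~\ref{lem:standard}(2), the last three factors of $UR$ form a triple $\tau$. Append the cell $\tau\to\tau$ to $h_n$ and to its two seams. Lemma~\ref{lem:sweep} now applies with $i=n$, and shows that $E_1$ relates $W$ to a word of $X^*\R$. So the capped words form the domain of a rational relation, and hence a regular language. An automaton for $N$ guesses the marked occurrences while running a deterministic automaton for this language.

We show by induction on $\mu(W)$ that $W$ is equal in $S$ to a normal word. The empty word is normal. If $W\equiv UR$ with $R\in\R$, we may take $U$ normal, and then we mark the final $R$ as well. If $W=Ux$ is not capped, replace $U$ by a normal word $U'\equiv U$. Then $U'x$ is normal, as all its capped prefixes are prefixes of $U'$.
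\end{proof}

\begin{proposition}\label{prop:two}
Assume $(\rho)$. Let $U,V$ be normal and let $x\in X\cup\{\eps\}$. Suppose that $W=Ux$, or that $W=xU$ and $(\lambda)$ holds. Then a minimal diagram from $W$ to $V$ has at most two breaks in each column.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:standard}(2), each marked occurrence of $U$ has the form $s_{c-1}m_cs_c$ in the standard decomposition of $W$. We then call the index $c$ \emph{marked}. Call an index $i$ \emph{rising} if $k_i\ge1$ and $\alpha_i=1$.

\smallskip
\emph{Step 1: if $i$ is rising, then $i$ or $i+1$ is marked.} Lemma~\ref{lem:sweep} applies, and shows that $s_jm_{j+1}\cdots m_is_i$ is capped. We claim that this subword lies in $U$. If $W=Ux$, this holds because $i<n$.

If $W=xU$, it suffices to show that $j\ge1$. Otherwise $z_r$ begins with a run of $h_r$ for all $1\le r\le i$. By the mirror image of Lemma~\ref{lem:slope}, the inequality $k_{r+1}>k_r$ is possible only when $z_r$ begins with a run of $h_{r+1}$. So $k_i\le\cdots\le k_1=0$, a contradiction. This proves the claim.

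Hence the last letter of $m_is_i$ ends a capped prefix of $U$. It lies in a marked occurrence $s_{c-1}m_cs_c$, and necessarily $c\in\{i,i+1\}$.

\smallskip
\emph{Step 2: if $i$ is rising and $i+1$ is marked, then $\alpha_{i+1}=0$ and $i+2$ is not marked.} The column $h_{i+1}$ is non-empty because $k_i\ge1$. Let $(u,m_{i+1},v)$ be the top of its first cell. Since $\alpha_i=1$, we have $u\ne s_i$. Apply Observation~\ref{obs:triples} to this triple and $(s_i,m_{i+1},s_{i+1})$. It gives $v\ne s_{i+1}$, so $z_{i+1}$ does not begin with a cell of $h_{i+1}$. It also gives $s_{i+1}\ne\eps$, so marked occurrences at $i+1$ and $i+2$ would overlap.

\smallskip
\emph{Step 3: counting.} For each rising $i$ choose a marked $c\in\{i,i+1\}$, and assign to $i$ the pair $\{c-1,c\}$. The pairs assigned to rising indices $i<i'$ are disjoint. Indeed, they could meet only if $i'=i+1$ and $i+1$ is marked, or if $i'=i+2$ and both $i+1$ and $i+2$ are marked. Step 2 excludes both cases. Consequently, an interval of $d$ indices contains at most $(d+2)/2$ rising ones. Since $V$ is normal, the same holds for the diagram turned upside down.

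Now let $k_p\ge1$, and let $p+d$ be the first index after $p$ with $k_{p+d}=0$. By Lemma~\ref{lem:slope},
\[
k_p\le\sum_{i=p}^{p+d-1}(\alpha_i+\alpha_i'-1)\le\frac{d+2}{2}+\frac{d+2}{2}-d=2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
Let $N$ be the language of normal words, and let $x\in X\cup\{\eps\}$. By Proposition~\ref{prop:two} and Lemmas~\ref{lem:vk} and~\ref{lem:cells},
\[
N_x=\{(U,V)\in N\times N\mid (Ux,V)\in E_{20}\}.
\]
This relation is rational, since $N$ is regular by Lemma~\ref{lem:normal}. If $(\lambda)$ holds, the same argument applies to ${}_xN$. Proposition~\ref{prop:sync} completes the proof.
\end{proof}

\section{Undecidability}\label{sec:undec}

A \emph{tile set} is a finite set $\T$ of unit squares with coloured sides. In a tiling, translated copies of the tiles are placed on the square grid so that adjacent sides have the same colour. Lukkarila \cite{Luk09} proved that no algorithm decides whether $\T$ tiles the plane, even if each tile is determined by the colours of any two adjacent sides.

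Fix such a set $\T$. Write $a_\theta,b_\theta,c_\theta,d_\theta$ for the south, east, west and north colours of a tile $\theta$. We may assume that the south and north colours lie in a set $\Hc$, and the east and west colours in a disjoint set $\Vc$. As is usual for square complexes (compare \cite{KP99}), we regard $\theta$ as the rule $a_\theta b_\theta\to c_\theta d_\theta$.

The presentation $\P(\T)$ has the following relations, for each tile $\theta$ and each colour $x$. Its generators are the colours and the other symbols displayed, which are all distinct.
\begin{align*}
(\mathrm L_\theta)&\qquad e_\theta a_\theta u_\theta=e_\theta c_\theta u_\theta',\\
(\mathrm R_\theta)&\qquad v_\theta b_\theta e_\theta=v_\theta' d_\theta e_\theta,\\
(\mathrm F_x)&\qquad oxo=\hat xo,\\
(\mathrm I)&\qquad fo=of'=e_\theta f_\theta e_\theta=u_\theta g_\theta v_\theta=u_\theta'g_\theta v_\theta' .
\end{align*}
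No word of length two is a piece, and neither are the letters $\hat x,f,f',f_\theta$. So $\P(\T)$ is $C(3)$. Let $S(\T)$ be the semigroup it presents. Theorem~\ref{thm:undec} follows from Lukkarila's theorem and the next two propositions.

\begin{proposition}
If $\T$ tiles the plane, then $S(\T)$ is not asynchronously automatic.
\end{proposition}
\begin{proof}
Put $I=fo$. The relations give
\begin{align*}
Ia_\theta Ib_\theta I&\equiv e_\theta f_\theta(e_\theta a_\theta u_\theta)g_\theta(v_\theta b_\theta e_\theta)f_\theta e_\theta\equiv Ic_\theta Id_\theta I,\\
IxI&\equiv f(oxo)f'\equiv f\hat xI .
\end{align*}
For a word $D=x_1\cdots x_n$ in the colours let $F(D)=f\hat x_1\cdots f\hat x_n$. This word is rigid, and $F(D)I\equiv Ix_1I\cdots x_nI$. If $S(\T)$ is asynchronously automatic, then by Observation~\ref{obs:rigid} the relation
\[
\Theta=\{(D,D')\in\Hc^+\Vc^+\times\Vc^+\Hc^+\mid F(D)I\equiv F(D')I\}
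\]
is rational. For all $p,q\ge1$, a tiled $p\times q$ rectangle gives a pair of $\Theta$ in $\Hc^p\Vc^q\times\Vc^q\Hc^p$: apply the rules of its tiles one at a time.

There is a homomorphism $S(\T)\to\mathbb Z^2$ which sends $x$ and $\hat x$ to $(1,0)$ if $x\in\Hc$ and to $(0,1)$ if $x\in\Vc$, sends $u_\theta'$ to $(1,-1)$ and $v_\theta'$ to $(-1,1)$, and sends the other generators to zero. So the two words of any pair in $\Theta$ have equally many letters from $\Hc$, and equally many from $\Vc$. Sending $\Hc$ to $0$ and $\Vc$ to $1$ therefore maps $\Theta$ onto $\Omega$, contrary to Observation~\ref{obs:swap}.
\end{proof}

\begin{proposition}
If $\T$ does not tile the plane, then $S(\T)$ is bi-automatic.
\end{proposition}
\begin{proof}
By compactness, $\T$ tiles no $K\times K$ square for some $K$. We show that every column of a minimal diagram has fewer than $2K$ breaks. Corollary~\ref{cor:bounded} then applies.

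Each stage has type $\mathrm L_\theta$, $\mathrm R_\theta$, $\mathrm F_x$ or $\mathrm I$, according to its words. By Observation~\ref{obs:triples}, each triple of a break consists of three single letters, and its middle is a colour or some $g_\theta$. In the first case, neither adjacent stage has type $\mathrm I$. In the second case both do, and we speak of a \emph{tile break} with tile $\theta$. So no column has breaks of both kinds.

A tile break is \emph{positive} if it passes from $(u_\theta,g_\theta,v_\theta)$ to $(u_\theta',g_\theta,v_\theta')$, and \emph{negative} otherwise. On its left, a positive break faces a run in a stage of type $\mathrm L_\theta$, which changes the colour in the word from $a_\theta$ to $c_\theta$. On its right, it faces a run in a stage of type $\mathrm R_\theta$, which changes $b_\theta$ to $d_\theta$. For a negative break these changes are reversed. We call such runs \emph{tile runs}. Inspection of the first and last letters of the relations shows that, in a stage not of type $\mathrm I$, every run faced by a break is a tile run.

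\smallskip
\emph{Step 1: every inner stage not of type $\mathrm I$ contains a tile run.} Otherwise all its runs are passive, so its entry and exit have the same labels. In each of the types concerned, a word of length three is determined by its first and last letters. This contradicts Proposition~\ref{prop:key}(1).

\smallskip
\emph{Step 2: in any column, each tile run starts with the colour at which the previous one ended.} Tile runs are pairwise disjoint, since those in different seams lie in stages of different types. By Step 1, two successive tile runs lie in the same stage or in adjacent stages. Within a stage of type $\mathrm L_\theta$, the intervening runs of the right seam are passive by Observation~\ref{obs:face}, and the right label $u_\theta$ or $u_\theta'$ determines the colour. The same holds for $\mathrm R_\theta$ and the left seam. A break between the two stages preserves the colour, which is its middle.

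Every tile run exchanges $\Hc$ and $\Vc$. So the breaks facing two successive tile runs have opposite signs if they lie in the same column, and equal signs if they lie in different columns.

\smallskip
\emph{Step 3: all tile breaks in one column have the same sign.} Suppose not. Among all stages bounded by tile breaks of opposite signs, choose one, $\Sigma$ in $h_j$, that spans the shortest interval of a fixed time order. Its two breaks face two tile runs in $h_{j+1}$. There cannot be exactly one tile run between these, since then the signs would be equal. There cannot be two or more, since they would give a stage of $h_{j+2}$ of the same kind spanning a shorter interval. So there is none, and the same holds in $h_{j-1}$.

By Step 2, the tiles of the two breaks agree on their west and north sides, or on their south and east sides. Hence they are the same tile, and the entry and exit of $\Sigma$ coincide. Proposition~\ref{prop:key} gives an inner stage of $h_{j-1}$ or $h_{j+1}$ between the two tile runs. This contradicts Step 1.

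\smallskip
\emph{Step 4: building a square.} By Steps 2 and 3, the tile runs in any column are faced alternately from the left and from the right. Suppose that $h_j$ has $K$ consecutive tile breaks. After turning the diagram upside down if necessary, they are positive. They interlace with $K-1$ consecutive positive breaks in each of $h_{j\pm2}$, these interlace with $K-2$ in $h_{j\pm4}$, and so on. For $0\le r<K$ and $1\le t\le K-r$, put the tile of the $t$-th such break of $h_{j+2r}$ at $(-t,t+r)$, and that of $h_{j-2r}$ at $(-t-r,t)$. These positions fill a $K\times K$ square, and adjacent colours match by Step 2. This is a contradiction.

So each column has fewer than $K$ tile breaks. A column with breaks of the other kind then contains at most $2K-2$ tile runs. By Step 1 it has at most $2K-2$ inner stages, and hence fewer than $2K$ breaks.
\end{proof}

\end{document}
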